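\documentclass{amsart}

\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def \DD {\mathcal D}
\def \D {\Delta}
\def \U {\mathcal U}
\def \GG {\mathcal G}
\def \s {\sigma}
\def \HH {\operatorname{H}}
\def \Aut {\operatorname{Aut}}
\def \DCF {\operatorname{DCF}}

\title{Parameterized D-torsors from birational transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le\'on S\'anchez and Meretzky showed that a regular generalized strongly normal extension of partial differential fields is the Galois extension of a parameterized D-torsor, and that it comes from a log-differential equation on its Galois group exactly when this torsor is trivial. We give a direct proof. The Galois group is made to act birationally on an ordinary algebraic variety, and Weil's theorem makes the action algebraic. One lemma on extending equivariant maps then yields both the D-torsor and the criterion. The proof uses no binding group theorem, no equivalence of categories, and no exact sequence or comparison theorem in cohomology.
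\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The conjugates of a primitive element of a finite Galois extension form a torsor for the Galois group, and they are the solutions of an equation over the ground field. This paper is about the corresponding statement in differential Galois theory, which we prove by working directly with the set of conjugates.

Let $(\U,\Pi)$ be a monster model of $\DCF_{0,m}$ with $m\geq 1$, let $K$ be a small differential subfield, and let $X$ be a $K$-definable set. Following \cite[\S3.5]{LSPillay}, a finitely generated differential extension $L/K$ is \emph{$X$-strongly normal} if
\begin{enumerate}[(i)]
\item $\s(L)\subseteq L\langle X\rangle$ for all $\s\in\Aut_\Pi(\U/K)$, and
\item $L$ has \emph{no new $X$-constants}, that is, $K\langle X\rangle\cap L=K$.
\end{enumerate}
It is \emph{generalized strongly normal} if this holds for some $X$. Its Galois group is $\GG=\Aut_\Pi(L\langle X\rangle/K\langle X\rangle)$. When $X$ is the field of constants these are Kolchin's strongly normal extensions, and he found equations for them.

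\begin{theorem}\cite[Chapter VI, Theorem 9]{Kolchin1}
A strongly normal extension of $K$ with connected Galois group $G$ is generated by a solution of a logarithmic differential equation on an algebraic $G$-torsor over $K$. When $\HH^1(K,G)$ is trivial, the torsor can be taken to be $G$.
\end{theorem}

Pillay obtained equations on D-groups for finite-dimensional generalized strongly normal extensions of an algebraically closed field \cite{Pillay1,Pillay2}. Le\'on S\'anchez \cite{LS1} reached the infinite-dimensional case by treating a subset $\D\subset\Pi$ as parametric derivations, under the assumption that $K$ is $\D$-closed. Le\'on S\'anchez and Meretzky \cite{LSM} then removed the assumptions on $K$. Our purpose is to give a simpler proof of their theorem. The terminology is recalled in Sections~\ref{sec:general} and~\ref{sec:torsors}.

\begin{theorem}[{\bf Main result}]\cite[Theorem 5.1]{LSM}\label{thm:main}
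\begin{enumerate}
\item Let $\Pi=\DD\cup\D$ be a partition with $\DD\neq\emptyset$, let $(V,s)\circlearrowright(G,t)$ be a parameterized $\DD/\D$-torsor over $K$, and let $a\in(V,s)^\#$. Then $K\langle a\rangle_\Pi$ is $(G,t)^\#$-strongly normal over $K$ if and only if it has no new $(G,t)^\#$-constants.

\item Let $L/K$ be a regular generalized strongly normal extension. After a $GL_m(\mathbb Q)$-transformation of $\Pi$, one can find a partition $\Pi=\DD\cup\D$, with $\DD\neq\emptyset$ and $\D$ witnessing the $\Pi$-type of $L/K$, and a parameterized $\DD/\D$-torsor $(V,s)\circlearrowright(G,t)$ over $K$ with the following properties. The group $(G,t)^\#$ is connected and is the Galois group of $L/K$. The field $L$ is a differential Galois extension for $(V,s)$, and it is the $\Pi$-function field of $(V,s)^\#$.

Moreover, $L$ is a differential Galois extension for a log-differential equation on $(G,t)$ if and only if the natural map
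$$\Phi:\HH^1_\Pi(K,(G,t)^\#)\to\HH^1_\D(K,G)$$
sends the class of $(V,s)^\#$ to the trivial class. This is always so when $(K,\D)$ is $\D$-closed.
\end{enumerate}
\end{theorem}

In \cite{LSM}, condition (ii) is also written $X(L)=X(K)$. Remark~\ref{rem:constants} compares the two formulations.

The proof in \cite{LSM} draws on the binding group theorem \cite{LSPillay}, the description of definable groups as parameterized D-groups \cite[Theorem 4.6]{LS1} and its extension to torsors, the exact sequence in definable cohomology \cite{LSMP}, and a parameterized form of Kolchin's cohomology theorem. The last of these rests on embedding differential algebraic groups and torsors in algebraic ones \cite{Pillay4}. We use none of these results. Beyond the basic properties of $\U$ and of prolongations, we quote two classical theorems. One is Kolchin's theorem on the choice of $\D$, which \cite{LSM} also uses. The other is Weil's theorem on birational group laws, which already underlies \cite{Pillay4}.

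There are two steps. First, let $M$ be the field generated over $K\langle X\rangle$, \emph{without derivations}, by the conjugates of a generating tuple of $L$. Then $M\cap L$ is the function field of an algebraic variety on which the Galois group acts birationally, and Weil's theorem applies (Proposition~\ref{prop:model}). Second, let $G$ be the $\D$-closure of the Galois group and $V$ the $G$-orbit of a generator. Equivariant maps on the set of conjugates extend to $V$ (Lemma~\ref{lem:extend}). Extending differentiation gives the sections $s$ and $t$. Extending a change of generator shows that a log-differential equation forces $V$ to have a $K$-point.

Several ingredients have precedents. Weil's theorem was applied to strongly normal extensions by Kolchin and Lang \cite{KolchinLang}; see also \cite{BB}. Enlarging coordinates within a finitely generated field until Weil's theorem applies is the strategy of \cite{BD} and \cite{Bartnick} for definable groups. Lemma~\ref{lem:extend} adapts the familiar argument that an equivariant rational map on a homogeneous space is defined everywhere. The short computations giving part (1) and the right-hand side of the log-differential equation are those of \cite{LSM}.

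\section{Some field-theoretic generalities}\label{sec:general}

Round brackets and juxtaposition denote generation as a field. Angle brackets denote generation as a differential field, with respect to $\Pi$ unless a subscript says otherwise. For a small $\Pi$-subfield $F$, the expressions \emph{conjugate over $F$} and \emph{$F$-invariant} refer to $\Aut_\Pi(\U/F)$. A map is $F$-invariant if its graph is. Conjugates are taken over $K$ by default.

We use the following standard facts freely \cite{Kolchin1,McGrail}. For each $\D\subseteq\Pi$, the reduct $(\U,\D)$ is differentially closed and eliminates quantifiers, and the $\D$-topology is Noetherian. Two tuples are conjugate over $F$ exactly when they satisfy the same $\Pi$-polynomial equations over $F$. The fixed field of $\Aut_\Pi(\U/F)$ is $F$.

\begin{remark}\label{rem:indep}
Suppose $K\langle a\rangle/K$ is regular and $F\supseteq K$. Call a conjugate $x$ of $a$ \emph{independent from $F$} if $K\langle x\rangle$ and $F$ are linearly disjoint over $K$. Such $x$ correspond to the $\Pi$-embeddings over $F$ of the domain $K\langle a\rangle\otimes_KF$ into $\U$. Hence they exist, and any two are conjugate over $F$.
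\end{remark}

The next lemma is ordinary Galois descent. By a $\D$-morphism we mean a map given locally by quotients of $\D$-polynomials.

\begin{lemma}\label{lem:descent}
Let $F$ be a small $\Pi$-subfield of $\U$ and $\D\subseteq\Pi$.
\begin{enumerate}
\item An $F$-invariant subfield $M\subseteq\U$, differential or not, is linearly disjoint from $F$ over $M\cap F$.
\item An $F$-invariant $\D$-constructible subset of a variety over $F$ is defined over $F$. So is an $F$-invariant $\D$-morphism between $\D$-varieties over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reduced echelon basis of an $F$-invariant subspace of $M^n$ is unique, so its entries lie in $M\cap F$. For (1), apply this to the space of $M$-linear relations among $n$ elements of $F$.

For (2), work in affine charts over $F$. Taking $M=\U$ and bounding orders and degrees, we see that an $F$-invariant space of tuples of $\D$-polynomials is spanned by tuples over $F$. Applied to vanishing ideals, this settles closed sets. A constructible set $S$ is handled by Noetherian induction, using $\overline S$ and $\overline S\setminus S$. For an invariant regular function $f$ on a locally closed set $U$, consider the space of pairs $(p,q)$ with $p=qf$ on $U$. At any point of $U$ some such pair has $q\neq0$: multiply a local representation of $f$ by a polynomial that is nonzero at the point and vanishes on the part of $U$ where the representation is not valid. Hence some pair over $F$ has $q\neq 0$ there.
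\end{proof}

The \emph{$\Pi$-type} of a finitely generated extension $L/K$ is the degree of the Kolchin polynomial of a generating tuple, taken to be $0$ if that polynomial is zero. It is at most $m$, with equality only if $L$ contains an element that is $\Pi$-transcendental over $K$ \cite[\S II.12]{Kolchin1}. A set $\D\subseteq\Pi$ \emph{witnesses} the $\Pi$-type if $|\D|$ equals it and $L=K\langle b\rangle_\D$ for some finite tuple $b$. Here are the two theorems we quote.

\begin{fact}\cite[\S II.13]{Kolchin1}\label{fact:kolchin}
If $L/K$ is a finitely generated extension of $\Pi$-fields then, after a $GL_m(\mathbb Q)$-transformation of $\Pi$, some $\D\subseteq\Pi$ witnesses its $\Pi$-type.
\end{fact}

\begin{fact}\cite[Theorem, p.~375]{Weil}\label{fact:weil}
Let $A_0$ and $W_0$ be absolutely irreducible algebraic varieties over $K$, with rational maps $A_0\times A_0\dashrightarrow A_0$ and $W_0\times A_0\dashrightarrow W_0$ over $K$, written as products. Suppose that for independent generic points $u,v,w\in A_0$ and $x\in W_0$,
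\begin{enumerate}[(a)]
\item $K(u,v)=K(u,uv)=K(uv,v)$ and $(uv)w=u(vw)$;
\item $K(x,u)=K(xu,u)$ and $(xu)v=x(uv)$;
\item $xu$ is generic in $W_0$ over $K(x)$.
\end{enumerate}
Then there are an algebraic group $A$, a homogeneous space $W$ for $A$, and birational maps $A_0\dashrightarrow A$ and $W_0\dashrightarrow W$, all over $K$, which turn the two given maps into the multiplication and the action.
\end{fact}

\section{Parameterized D-torsors and equivariant maps}\label{sec:torsors}

Fix a partition $\Pi=\DD\cup\D$ with $\DD=\{D_1,\dots,D_r\}$, where for now we allow $r=0$. In this section, topological terms and the word ``generic'' refer to the $\D$-topology. We first recall the definitions from \cite{LS1,LSM}.

For a $\D$-polynomial $f$ over $K$ and $D\in\DD$, put
$$d_Df(x,u)=\sum_{\theta,i}\frac{\partial f}{\partial(\theta x_i)}(x)\,\theta u_i+f^D(x),$$
where $\theta$ runs over the $\D$-derivatives and $f^D$ results from applying $D$ to the coefficients. Extend $d_D$ to quotients by the quotient rule, so that $D(f(x))=d_Df(x,Dx)$. The prolongation $\tau V=\tau_{\DD/\D}V$ of a $\D$-variety $V$ over $K$ consists, in an affine chart, of the $(x,u_1,\dots,u_r)$ with $x\in V$ and $d_{D_j}f(x,u_j)=0$ for all $j$ and all $f$ vanishing on $V$. The functor $\tau$ preserves products, and both the projection $\pi:\tau V\to V$ and the map $\nabla x=(x,D_1x,\dots,D_rx)$ are natural. So a right action of a $\D$-group $G$ on $V$ induces an action of the $\D$-group $\tau G$ on $\tau V$, with
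$$\nabla(vg)=\nabla v\cdot\nabla g.$$
If $V$ is a torsor for $G$, then $\tau V$ is a torsor for $\tau G$.

\begin{definition}
A \emph{parameterized $\DD/\D$-torsor} $(V,s)\circlearrowright(G,t)$ over $K$ consists of a $\D$-group $G$, a right $\D$-torsor $V$ for $G$, and $\D$-morphisms $t:G\to\tau G$ and $s:V\to\tau V$, all over $K$, such that
\begin{equation}\label{eq:axioms}
\pi t(g)=g,\quad \pi s(v)=v,\quad t(gg')=t(g)t(g'),\quad s(vg)=s(v)t(g).
\end{equation}
Writing $s=(\operatorname{Id},s_1,\dots,s_r)$ in charts, one also requires
\begin{equation}\label{eq:integrable}
d_{D_i}s_j(x,s_i(x))=d_{D_j}s_i(x,s_j(x)),
\end{equation}
and likewise for $t$. We write $V^\#=(V,s)^\#$ for the set of solutions of $\nabla x=s(x)$, and define $G^\#=(G,t)^\#$ in the same way.

An extension $K\langle a\rangle$ with no new $G^\#$-constants is a \emph{differential Galois extension for $(V,s)$} if $a\in V^\#$. It is a \emph{differential Galois extension for a log-differential equation on $(G,t)$} if $a\in G$ and $\nabla a=\alpha\cdot t(a)$ for some $K$-point $\alpha$ of the fibre $\tau G_e$.
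\end{definition}

If $v\in V^\#$ and $g\in G$, then $\nabla(vg)=s(v)\nabla g$ while $s(vg)=s(v)t(g)$. Hence
\begin{equation}\label{eq:sharp}
V^\#=vG^\#\quad\text{for every }v\in V^\#.
\end{equation}
By the same computation, the solutions of $\nabla x=\alpha\cdot t(x)$, if there are any, form a left coset of $G^\#$.

We view $\HH^1_\Pi$ and $\HH^1_\D$ as the sets of $K$-isomorphism classes of $K$-definable torsors in $(\U,\Pi)$ and $(\U,\D)$, respectively \cite{Pillay3}. The trivial class consists of the torsors with a $K$-point. The map $\Phi$ of Theorem~\ref{thm:main} is extension of the structure group. It sends a $G^\#$-torsor $P$ to the $\D$-torsor $Y$ that is $\Pi$-isomorphic over $K$ to $(P\times G)/G^\#$. Equivalently, $Y$ admits a $K$-definable $G^\#$-equivariant map $j:P\to Y$. This determines the class of $Y$: given another $j':P\to Y'$, the $\D$-definable isomorphism $j(p)g\mapsto j'(p)g$ does not depend on $p$, so it is defined over $K$ by Lemma~\ref{lem:descent}. The theorem involves only $P=V^\#$, where we can take $Y=V$. Thus
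\begin{equation}\label{eq:phi}
\Phi[V^\#]=[V],\quad\text{and this class is trivial if and only if }V(K)\neq\emptyset.
\end{equation}

We now come to the lemma that produces all the morphisms we need.

\begin{lemma}\label{lem:extend}
Let an algebraic group $A$ act on the right on an algebraic variety $W$, all over $K$. Let $H$ be a $K$-invariant subgroup of $A$, and let $a\in W$. Assume that $K\langle a\rangle_\D=K\langle a\rangle_\Pi$, that this field is regular over $K$, and that $Q=aH$ is the set of conjugates of $a$. Let $G$ be the closure of $H$ in $A$, and put $V=aG$.
\begin{enumerate}
\item $G$ is a $\D$-group over $K$, and $V$ is an irreducible $\D$-variety over $K$ in which every $H$-orbit is dense.
\item For every small $\Pi$-field $F\supseteq K$, some point of $Q$ is generic in $V$ over $F$, and any two such points are conjugate over $F$.
\item Let $Y$ be a $\D$-variety over such an $F$, on which $H$ acts on the right by $\D$-automorphisms defined over $\U$. Then every $F$-invariant, $H$-equivariant map $f:Q\to Y$ extends to a $\D$-morphism $V\to Y$ over $F$.
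\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closure of a subgroup is a subgroup. The orbit $V$ is constructible by quantifier elimination. So it contains a nonempty open subset of $\overline V$, and by homogeneity it is open in $\overline V$. Both $G$ and $V=QG$ are $K$-invariant, hence defined over $K$ by Lemma~\ref{lem:descent}. For $v\in V$, the set $vH$ is dense in $vG=V$ by continuity. In particular $\overline V=\overline Q$ is the locus of $a$ over $K$, which is irreducible because $K\langle a\rangle_\D/K$ is regular.

(2) A point $x\in Q$ is generic over $F$ exactly when $K\langle x\rangle_\D$ is linearly disjoint from $F$ over $K$. Since $K\langle x\rangle_\D=K\langle x\rangle_\Pi$, Remark~\ref{rem:indep} applies.

(3) Let $x\in Q$ be generic over $F$. By invariance, $f(x)$ is rational over $F\langle x\rangle_\Pi=F\langle x\rangle_\D$. So $f(x)=\varphi(x)$ for a $\D$-rational map $\varphi:V\dashrightarrow Y$ over $F$. By (2), $f$ and $\varphi$ agree at every point of $Q$ that is generic over $F$.

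Given $h\in H$, choose a small $\Pi$-field $F'\supseteq F$ over which the actions of $h$ on $V$ and $Y$ are defined, and take $y\in Q$ generic over $F'$. Then $yh$ is also generic over $F'$, and
$$\varphi(yh)=f(yh)=f(y)h=\varphi(y)h.$$
So $\varphi$ commutes with $h$ as a rational map. Its domain is therefore a nonempty $H$-stable open subset of $V$. This set meets every $H$-orbit by (1), so it is all of $V$. The equivariant maps $\varphi$ and $f$ agree at $x$, hence on $xH=Q$. Finally, $\varphi$ is $F$-invariant, so it is a morphism over $F$ by Lemma~\ref{lem:descent}.
\end{proof}

\section{A birational version of the torsor theorem}\label{sec:model}

In this section, varieties and generic points are those of ordinary algebraic geometry.

\begin{proposition}\label{prop:model}
Let $L=K\langle b\rangle$ be a regular $X$-strongly normal extension of $K$, with $b$ a finite tuple, and put $C=K\langle X\rangle$. There are an algebraic group $A$ acting on the right on a variety $W$, all over $K$, a point $a\in W$ with $K(b)\subseteq K(a)\subseteq L$, and a $K$-invariant subgroup $H\leq A(C)$ that acts simply transitively on the set $Q$ of conjugates of $a$. The formula $\s(a)=a\mu(\s)$ defines an isomorphism $\mu:\GG\to H$.
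\end{proposition}

\begin{proof}
\emph{The generator.} By Lemma~\ref{lem:descent}, $C$ and $L$ are linearly disjoint over $C\cap L=K$. Let $M$ be the field generated over $C$ by the conjugates of $b$, and put $E=M\cap L$. Each conjugate of $b$ has the form $f(b,c)$, where $f$ is $\Pi$-rational over $K$ and $c$ is a tuple from $X$. By compactness, finitely many $f$ suffice. So $M\subseteq C(b')$ for a finite tuple $b'$ of derivatives of $b$, and linear disjointness gives
$$E\subseteq C(b')\cap L=K(b').$$
Hence $E=K(a)$ for a finite tuple $a$, and $K(b)\subseteq K(a)\subseteq L$.

By Lemma~\ref{lem:descent} again, $M$ and $L$ are linearly disjoint over $E$. So $M$ and $LC$ are linearly disjoint over $EC$. As $M\subseteq LC$, this forces $M=EC=C(a)$. Both $M$ and $C$ are $K$-invariant, so
\begin{equation}\label{eq:same}
C(x)=M\quad\text{for every }x\text{ in the set }Q\text{ of conjugates of }a.
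\end{equation}

\smallskip

\emph{The group $H$.} Let $W_0$ be the Zariski locus of $a$ over $K$, which is absolutely irreducible by regularity. For $x\in Q$, the field $K\langle x\rangle$ is linearly disjoint from $C$ over $K$, and $C\langle x\rangle=LC$ by \eqref{eq:same}. So $x$ is generic in $W_0$ over $C$, and $a\mapsto x$ extends to a unique element of $\GG$. Thus $\GG$ acts simply transitively on $Q$.

By \eqref{eq:same}, for $x,y\in Q$ there is a unique birational transformation $\gamma_{xy}$ of $W_0$ over $C$ taking $x$ to $y$. Writing maps on the right, we have
$$\gamma_{xy}\gamma_{yz}=\gamma_{xz}.$$
For $\s\in\GG$ we have $\gamma_{\s x,\s y}=\gamma_{xy}$, because $\s$ fixes $C$. So each of these maps can be written with any prescribed first index. It follows that they form a $K$-invariant group $H$, which acts simply transitively on $Q$ and commutes with $\GG$. Hence $\mu$ is an isomorphism.

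\smallskip

\emph{The algebraic group.} Using Remark~\ref{rem:indep}, take $x,y,z\in Q$ with $y$ independent from $K\langle x\rangle$ and $z$ independent from $K\langle x,y\rangle$. Let $K(u)$, with $u$ a finite tuple, be the smallest field of definition of $\gamma_{xy}$ containing $K$. A field automorphism of $\U$ over $K$ fixes $u$ if and only if it fixes $\gamma_{xy}$. So the entries of $u$ lie in $C\cap K\langle x,y\rangle$. As $K\langle x,y\rangle/K$ is regular, the locus $A_0$ of $u$ over $K$ is absolutely irreducible. Transporting the pair $(u,\gamma_{xy})$ by field automorphisms over $K$, we identify the generic points of $A_0$ with pairwise distinct birational transformations of $W_0$.

The pairs $(x,y)$, $(y,z)$ and $(x,z)$ are conjugate. So $u=\gamma_{xy}$, $v=\gamma_{yz}$ and the composite $uv=\gamma_{xz}$ are generic points of $A_0$. Any two of these maps determine the third, which gives
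$$K(u,v)=K(u,uv)=K(uv,v).$$
The points $u$ and $v$ are algebraically independent over $K\langle y\rangle$, since $K\langle x,y\rangle$ and $K\langle y,z\rangle$ are. They are rational over $C$, which is linearly disjoint from $K\langle y\rangle$ over $K$, so they are also independent over $K$. Next, $x$ is generic over $K(u)\subseteq C$, we have $K(x,u)=K(xu,u)$, and $xu=y$ is generic over $K(x)$. Thus composition and evaluation at independent generic points are rational maps over $K$. They satisfy the two associative laws because composition of maps does. Fact~\ref{fact:weil} now gives $A$ and $W$. We identify their generic points with those of $A_0$ and $W_0$, so that $Q\subseteq W$.

The action of $A$ is faithful. Indeed, if $g$ acts trivially and $g'$ is generic over $K(g)$, then the generic points $gg'$ and $g'$ give the same transformation, so $g=e$. Thus $A$ is a group of birational transformations of $W$. For arbitrary $p,q\in Q$, choose $p'\in Q$ independent from $K\langle p,q\rangle$. Then $\gamma_{pq}=\gamma_{pp'}\gamma_{p'q}$ is a product of two conjugates of $u$. Hence $H\leq A(C)$.
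\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Every conjugate of $a$ lies in $V^\#$, which is $aG^\#$ by \eqref{eq:sharp}. So condition (i) in the definition of a $G^\#$-strongly normal extension always holds, and only the condition of no new constants remains.

\smallskip

(2) By Fact~\ref{fact:kolchin}, after transforming $\Pi$ we have $L=K\langle b\rangle_\D$ with $\D$ witnessing the $\Pi$-type. Put $\DD=\Pi\setminus\D$. Proposition~\ref{prop:model} provides $A$, $W$, $H$ and $a$, with $L=K\langle a\rangle_\D$ and $Q=aH$. These satisfy the hypotheses of Lemma~\ref{lem:extend}. Let $G$ and $V$ be as in that lemma. Density and genericity again refer to $\D$.

\smallskip

\emph{The sections.} Let $h\in H$ act on $\tau G$ as right multiplication by $\nabla h$. The map
$$f:Q\to\tau G,\qquad f(ah)=\nabla h,$$
is $L$-invariant and $H$-equivariant. By Lemma~\ref{lem:extend} it extends to a $\D$-morphism $f:V\to\tau G$. Put
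$$t(g)=f(ag)\quad\text{and}\quad s(v)=\nabla a\cdot f(v).$$
These morphisms agree with $\nabla$ on the dense $K$-invariant sets $H$ and $Q$, respectively. So they are $K$-invariant, and hence defined over $K$ by Lemma~\ref{lem:descent}. The identities \eqref{eq:axioms} hold for arguments in $H$ and $Q$, because $\nabla$ satisfies them. So does \eqref{eq:integrable}, which there reads $D_iD_jx=D_jD_ix$. By density they all hold everywhere. In particular $\pi f(ag)=g$, so $g\mapsto ag$ is an isomorphism $G\to V$ and $V$ is a torsor. Thus $(V,s)\circlearrowright(G,t)$ is a parameterized $\DD/\D$-torsor over $K$.

\smallskip

\emph{The $\#$-points.} We have $Q\subseteq V^\#$ and $H\subseteq G^\#$. Given $v\in V^\#$, choose $h\in H$ with $ah$ generic in $V$ over $L\langle v\rangle$. The automorphism $ag\mapsto vg$ of $V$ is defined over this field, so $vh$ is generic too. Hence $a\mapsto vh$ defines a $\D$-isomorphism $K\langle a\rangle_\D\to K\langle vh\rangle_\D$ over $K$. It commutes with $\DD$, because both points satisfy $\nabla x=s(x)$. So $vh\in Q$, and therefore $v\in Q$. Together with \eqref{eq:sharp}, this gives
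$$V^\#=Q\quad\text{and}\quad G^\#=H.$$
Thus $G^\#$ is the Galois group, via $\mu$. Since $H\leq A(K\langle X\rangle)$, the field $L$ has no new $G^\#$-constants, so it is a differential Galois extension for $(V,s)$. As $V^\#$ consists of the conjugates of $a$, its $\Pi$-function field is $L$. Regularity of $L/K$ makes $V^\#$ irreducible in the $\Pi$-topology, so $G^\#$ is connected.

It also follows that $\DD\neq\emptyset$. Indeed, $Q=V^\#$ is definable, so the conjugates of any element of $L$ form a definable set. The set of elements $\Pi$-transcendental over $K$ is not definable. Otherwise, by compactness, it would be given by a single inequation $p(y)\neq0$ over $K$; but for $\delta\in\Pi$ and $n$ larger than the order of $p$, this inequation has a solution with $\delta^ny=0$. So $L$ has no $\Pi$-transcendental element, and $|\D|<m$.

\smallskip

\emph{The criterion.} By \eqref{eq:phi}, we must show that $L$ is generated by a solution of a log-differential equation on $(G,t)$ if and only if $V$ has a $K$-point. The last assertion of the theorem then follows, since $V$ has a $K$-point when $K$ is $\D$-closed.

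Suppose $v\in V(K)$, and write $a=vc$ with $c\in G$. Then $L=K\langle c\rangle$, and the conjugates of $c$ form the coset $cH$. The point $\alpha=\nabla c\cdot t(c)^{-1}$ of $\tau G_e$ does not change when $c$ is replaced by $ch$ with $h\in H$. So it is a $K$-point, and $\nabla c=\alpha\cdot t(c)$.

Conversely, suppose $L=K\langle c\rangle$ and $\nabla c=\alpha\cdot t(c)$, with $\alpha$ a $K$-point of $\tau G_e$. The equation shows that $L=K\langle c\rangle_\D$, and that the set $P$ of conjugates of $c$ lies in $cH$. As $a$ and $c$ generate the same field, there is a bijection $\psi:Q\to P$, $\Pi$-rational over $K$, with $\psi(a)=c$. The formula
$$\psi(ah)=c\rho(h)$$
gives a definable injection $\rho:H\to H$. Applying $\mu^{-1}(h')\in\GG$, which fixes $H$ pointwise, we get $\psi(ah'h)=c\rho(h')\rho(h)$. So $\rho$ is a homomorphism. Definable subgroups of $A$ are $\Pi$-constructible, hence $\Pi$-closed, so the chain $H\supseteq\rho(H)\supseteq\rho^2(H)\supseteq\cdots$ stabilizes. Since $\rho$ is injective, it is therefore onto, and $P=cH$.

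Lemma~\ref{lem:extend} now applies to $A$ acting on itself, with $c$ in place of $a$ and with orbit $cG=G$. The map $\psi^{-1}:P\to V$ is $K$-invariant, and it is equivariant when $h\in H$ acts on $V$ as $\rho^{-1}(h)$. So it extends to a $\D$-morphism $G\to V$ over $K$. The image of the identity is a $K$-point of $V$.
\end{proof}

\begin{remark}
The group $H$ agrees with the definable Galois group constructed in \cite{LSPillay}. That group lives in $K\langle X\rangle$ and has a simply transitive $K$-definable right action on $Q$. This action commutes with $\GG$, so each of its elements acts as a unique element of $H$. This gives a $K$-definable isomorphism between the two groups.
\end{remark}

\begin{remark}\label{rem:constants}
Condition (ii) of the introduction implies $X(L)=X(K)$, and \cite{LSM} uses the two interchangeably. Read literally, as a statement about the points of $X$ alone, the second is weaker. For example, take $K=\mathbb Q$, $G=\{x^8=1\}$ and $V=\{x^8=16\}$, with zero sections, and let $L=\mathbb Q(\sqrt2)$. Then $G^\#(L)=G^\#(K)$ but $L\subseteq K\langle G^\#\rangle$.

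Our proof of part (1) works verbatim with either condition, provided the same one is used in the definition of strong normality. Part (2) requires (ii), which is the condition in \cite{LSPillay}, in the introduction of \cite{LSM}, and in the proof given there. Indeed, let $X$ be the set of constant solutions of $x^2+y^2=-1$, and let $c$ be a transcendental constant. The proper regular extension $\mathbb Q(c)/\mathbb Q$ satisfies (i) and adds no points to $X$, but its group $\GG$ is trivial.
\end{remark}

\end{document}
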